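\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\begin{document}

\title{An Almost Polynomial Approximation Scheme for the Base of the
Number of Triangulations of a Planar Point Set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of $n$ points in the plane has $c^n$ triangulations for some base
$c\le 30$. The best previous $(1+\epsilon)$-approximation of $c$ takes
$n^{(\log (n)/\epsilon)^{O(1)}}$ time. We give a deterministic one that
takes $n^{\epsilon^{-1}(\log\log n+\log(1/\epsilon))^{O(1)}}$ time.
We also prove that counting the triangulations of a point set is
NP-hard, even within a factor $2^{n^\gamma}$ for any fixed $\gamma<1$.
For $2/3<\gamma<1$, our algorithm attains this factor in
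$2^{n^{1-\gamma+o(1)}}$ time, and the exponent $1-\gamma$ is optimal
under the Exponential Time Hypothesis.
\end{abstract}

\section{Introduction}

Let $S$ be a set of $n$ points in the plane with integer coordinates.
An \emph{edge} is an open segment that joins two points of $S$ and
contains no point of $S$. A \emph{triangulation} is a maximal set of
pairwise disjoint edges. We write $F(S)$ for the set of triangulations
and call $|F(S)|^{1/n}$ the \emph{base}. In general position, $|F(S)|$
is $\Omega(2.43^n)$ \cite{SSW11} and at most $30^n$ \cite{SS11}.

Alvarez and Seidel computed $|F(S)|$ in $O^*(2^n)$ time \cite{AS13},
and Marx and Miltzow lowered this to $n^{O(\sqrt n)}$ \cite{MM16}.
Eppstein proved that counting the triangulations of a polygon with
holes is $\#P$-complete \cite{E20}. For point sets, we know of no
earlier hardness result.

Approximate counting was first studied by Alvarez, Bringmann, Ray, and
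Seidel, who reached the factor $2^{O(n^{3/4}\sqrt{\log n})}$ in
$n^{O(\sqrt n)}$ time \cite{ABRS15}. Karpinski, Lingas, and Sledneu
\cite{KLS} then used the cuts of Adamaszek and Wiese \cite{AW14} to
reach the factor $2^{\epsilon n}$ in $n^{(\log (n)/\epsilon)^{O(1)}}$
time. To our knowledge, their quasi-polynomial scheme has remained the
fastest approximation scheme for the base.

\subsection{Our contribution}

We approximate $|F(S)|$ within $2^{\epsilon n}$, and hence the base
within $1+\epsilon$, in deterministic time
\[
n^{\epsilon^{-1}(\log\log n+\log(1/\epsilon))^{O(1)}}.
\]
For fixed $\epsilon$, the exponent drops from a power of $\log n$ to a
power of $\log\log n$. We also show that no fully polynomial scheme
exists unless P${}={}$NP, and that the nearly linear dependence of the
exponent on $1/\epsilon$ is necessary under the Exponential Time
Hypothesis (ETH). We do not obtain a polynomial running time for fixed
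$\epsilon$; that question stays open.

As in \cite{KLS}, we run a dynamic program over polygonal cells. Its
cuts come from a random sample and a planar separator, as in
\cite{H14}. The saving lies in giving each cell a name of little more
than $\epsilon^{-1}\log n$ bits, relative to $O(\log\log n)$ of its
ancestors. This multi-scale use of ancestors is due to Chuzhoy and Ene
\cite{CE16}, who obtained $n^{O((\log\log n/\epsilon)^4)}$ time for
unweighted independent sets of axis-parallel rectangles.

They round cuts to a grid. In a triangulation, rounding can destroy all
edges at a vertex of high degree. We instead replace edges by
\emph{proxies}, nearby segments that can be guessed from the shape of
an ancestor cell. A single guess may cost $\log n$ bits, but the costs
of an average edge over the whole recursion add up to little more than
that. We then construct cuts whose quality depends only on the average
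cost.

The hardness proof rewards segments by double chains \cite{GNT00}, as
Eppstein's does \cite{E20}. Since a point set has no walls, the double
chains must also do the work of blocking visibility.

\subsection{Organization of the paper}

Section 2 collects tools and notation. The algorithm is given in
Section 3, its running time in Section 4, and its approximation factor
in Section 5. Section 6 states the main result, Section 7 proves the
lower bound, and Section 8 gives an extension and open problems.

\section{Preliminaries}

Logarithms are binary. Running times omit a factor polynomial in the
input length. We use the following results.

\begin{fact}[\cite{SS11}]\label{f:count}
A set of $k$ points in general position has at most $30^k$
triangulations, and hence at most $240^k$ plane graphs.
\end{fact}

\begin{fact}[\cite{MM16}]\label{f:mm}
Take $k$ points in general position and a list of $t$ empty triangles
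with labelled edges. The edge-labelled triangulations all of whose
triangles are on the list can be counted in $(kt)^{O(\sqrt k)}$ time.
\end{fact}

\begin{fact}[\cite{D00,ADGM06}]\label{f:sep}
Let the vertices of a planar graph have nonnegative costs and weights.
They can be split into a separator of cost
$O((\sum_v \mathrm{cost}(v)^2)^{1/2})$ and two mutually non-adjacent
classes, each with at most $2/3$ of the weight.
\end{fact}

\begin{fact}[\cite{W82}]\label{f:willard}
For a multiset of $k$ points and $0<\eta<1/2$, there is an arrangement
of $\eta^{-O(1)}$ lines in which the open faces met by any one line
contain at most $\eta k$ of the points in total.
\end{fact}

\begin{fact}[\cite{HW87}]\label{f:net}
Let $q\ge2$. A family of points and segments of total weight $\mu$ has
at most $q$ members such that every open convex polygon with $O(1)$
sides that misses them meets weight $O(\mu\log (q)/q)$.
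\end{fact}

\begin{fact}[\cite{BR94}]\label{f:tail}
For even $t\ge4$, a sum of $t$-wise independent $0/1$ variables with
mean $\nu$ vanishes with probability at most
$8((t\nu+t^2)/\nu^2)^{t/2}$.
\end{fact}

\begin{fact}[\cite{D07,PY91}]\label{f:pcp}
A 3SAT instance of size $k$ reduces in polynomial time to one with
$m=k\log^{O(1)}k$ clauses and $O(1)$ occurrences per variable.
Satisfiable instances stay satisfiable. Otherwise, every assignment
violates $\Omega(m)$ clauses.
\end{fact}

\paragraph{Parameters.}
Let $0<\epsilon\le1/2$ and put
\[
h=\lceil\log n\rceil,\quad
\lambda=\lceil\log(h/\epsilon)\rceil+\lambda_0,\quad
q=\lambda^{c_1},\quad B=\lceil\lambda^{c_2}h/\epsilon\rceil,\quad
D=\lambda^{c_3}B .
\]
The integers $c_1,c_2,c_3,\lambda_0$ are large constants, chosen in this
order. The letter $L$ denotes a factor $\lambda^{O(1)}$ that may change
between occurrences. Its exponent never depends on $c_1,c_2,c_3$.

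\paragraph{General position.}
All triangulations have the same number $\kappa\le3n$ of edges. We
perturb $S$, keeping all nonzero orientations, so that no three points
are collinear, no four are cocircular, and the abscissae $x(p)$ are
distinct. Only pairs that were edges before are still called edges.
Their crossings, and thus $F(S)$, are unchanged.

\paragraph{Cells.}
Fix an open axis-parallel box $Q_0\supset S$. A \emph{grid point} is a
corner of $Q_0$, or the intersection of a line spanned by $S$ with a
vertical line through a point of $S$. Lines through two grid points are
\emph{admissible}, and so are vertical lines through the intersection
of two such lines. An admissible line takes $O(h)$ bits to specify.
A \emph{cell} is a polygonal subset of $Q_0$, possibly disconnected or
with holes, that is the interior of its closure and has its sides on
admissible lines.

\section{Dynamic programming}

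Put $\alpha=\lceil5/\epsilon\rceil$. For a cell $X$, let
$Z(X)=\sum_H\alpha^{|H|}$, where $H$ ranges over the sets of pairwise
disjoint edges contained in $X$. Clearly,
\begin{equation}\label{e:super}
Z(X)\ge Z(X_1)Z(X_2)\quad\text{for disjoint cells }X_1,X_2\subseteq X.
\end{equation}
The algorithm estimates $Z(Q_0)$ using only cells with short names. To
define names, we first give each cell $P$ a way of guessing segments.

\paragraph{Guessing segments.}
Let $u\in S\cap\overline P$. The four axis directions and the directions
from $u$ to the vertices of $P$ divide all directions into
\emph{sectors}, which are single directions or open intervals.
A \emph{view} is a triple $(u,\Theta,j)$, where $\Theta$ is a union of
consecutive sectors and $j\in\{1,2,4,\dots,2^h\}$. It determines two
sets:
\begin{itemize}
\item $V$, the points $z\in S$ such that the open segment $uz$ lies in
$P$ and has its direction in $\Theta$;
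\item $Y$, the convex hull of $u$ together with the intersection of all
closed half-planes that miss at most $j$ points of $V$.
\end{itemize}
In the following two experiments, every choice is uniform, and an empty
range of choices gives no output.
\begin{enumerate}
\item Choose $u$, $\Theta$, $j$, and one of ``left'' and ``right''.
Output $(u,z)$, where $z$ is one of the (at most) $j$ leftmost,
respectively rightmost, points of $V$.
\item Choose two views in the same way, with data $u,V,Y$ and
$u',V',Y'$. Draw a pair by Experiment 1. Let $y$ be the line through
this pair or the vertical line through one of its points. Choose an
open half-plane $\tau$ bounded by $y$ or by the line of a side of
$\mathrm{conv}(Y\cup Y')$ that meets $y$. Output $(u,z)$ with
$z\in V\cap\tau$.
\end{enumerate}
We compute these probabilities and round them up. This gives a list
$\Lambda_P$ of ordered pairs of points of $S$, whose length is a power
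of two and is $O(n^2)$. Every pair occurs, and its relative frequency is
at least a constant times its probability in either experiment.

\paragraph{Names.}
A \emph{seed} is a polynomial of degree less than $\lambda^2$ over a
binary field of size $2^{O(h)}$. Its values select entries $s_{a,i}$ of
$\Lambda_P$, for $a=O(h)$ and $1\le i\le2^{a+4}$. For a random seed,
these entries are uniform and $\lambda^2$-wise independent.

A \emph{region relative to $P$} is a union of components of $Q_0$ minus
some closed convex polygons. It is described by a seed, the polygons,
and one bit per component. The line of each polygon side is given
either directly, in $O(h)$ bits, or by two grid points built from
$O(1)$ entries $s_{a,i}$, in $O(a)$ bits per entry.

The box $Q_0$ has a name of constant length. Other names have two forms.
\begin{description}
\item[(N1)] Names of cells $Q$ and $P$, followed by regions
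$U_1,\dots,U_k$ relative to $P$. This denotes
$Q\cap U_1\cap\dots\cap U_k$.
\item[(N2)] A name of a cell $P$, regions $U_1,\dots,U_k$ relative to
$P$, closed segments given by three admissible lines each, and an index.
This denotes the indexed component of $U_1\cap\dots\cap U_k$ minus the
segments.
\end{description}
A \emph{DP cell} is a cell with a name of at most $D$ bits. It is
\emph{small} if its closure contains at most $2D^2$ points of $S$.
Algorithm 1 is shown in Fig.~\ref{fig:alg}.

\begin{figure}
\begin{algorithmic}[1]
\REQUIRE A planar set $S$ of $n$ points and $0<\epsilon\le1/2$.
\ENSURE An estimate of $|F(S)|$.
\FOR{each DP cell $X$, in order of increasing area}
\IF{$X$ is small}
\STATE $tr(X)\leftarrow Z(X)$;
\ELSE
\STATE $tr(X)\leftarrow$ the maximum of $1$ and of $tr(X_1)\,tr(X_2)$
over disjoint DP cells $X_1,X_2\subsetneq X$;
\IF{$X$ is disconnected and its components $X_i$ are DP cells}
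\STATE $tr(X)\leftarrow\max\{tr(X),\prod_i tr(X_i)\}$;
\ENDIF
\ENDIF
\ENDFOR
\STATE Output $tr(Q_0)/\alpha^{\kappa}$.
\end{algorithmic}
\caption{Algorithm 1.}\label{fig:alg}
\end{figure}

\section{Time complexity}

There are at most $2^{D+1}$ DP cells. The sides of each lie on $O(D)$
lines, and names can be decoded in polynomial time. It remains to
compute $Z(X)$ for a small cell $X$.

Every plane graph on $S\cap\overline X$ extends to exactly one
triangulation of these points in which all added segments are locally
Delaunay \cite{LL86}. Label each edge of the graph by one of $\alpha$
colours. Label each added segment by the apexes of its at most two
triangles. One can test triangle by triangle that coloured segments are
edges contained in $X$, and that the other labels are correct and
locally Delaunay. Fact~\ref{f:mm} therefore gives $Z(X)$ in
$(\alpha D)^{O(D)}$ time. This proves the following.

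\begin{lemma}\label{l:time}
Algorithm 1 runs in $2^{O(\lambda D)}=n^{\lambda^{O(1)}/\epsilon}$ time.
\end{lemma}

\section{Approximation factor}

Fix $T\in F(S)$. Since $T$ is planar, we can direct its edges so that
each point is the tail of at most five. We write $e=uv$ with tail $u$
and head $v$. Our goal is to place almost all edges of $T$ in disjoint
small DP cells.

\subsection{Cuts}

We begin with a subdivision that is determined by some segments and
cuts other segments only a few times. A \emph{price} is a power of two
between $1$ and $O(h)$.

\begin{lemma}\label{l:faces}
Let $R$ be a set of $2^{O(\lambda)}$ non-crossing closed segments with
endpoints in $S$ and prices $a(s)$. Let $J$ be a finite family of
disjoint points and closed segments that avoid $R$. Then $Q_0$ can be
divided into open convex faces with $O(1)$ sides such that:
\begin{enumerate}
\item[(a)] no face meets $R$, and each member of $J$ meets at most $L$
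faces;
\item[(b)] the sides of a face lie on lines through pairs of grid points
built from $Q_0$ and $O(1)$ members of $R$;
\item[(c)] if the price of a face is the largest price of these members
(or $1$), then the squared prices of the faces sum to at most
$L(1+\sum_{s\in R}a(s)^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $R\ne\emptyset$. We build a binary tree, following the trapezoid
method \cite{P81}. A node holds a vertical slab and a set of
\emph{pieces}, which are members of $R$ clipped to the slab. The root
holds $R$ and the slab of $Q_0$.

The members of $R\cup J$ that span the slab divide its interior into
\emph{gaps}. Each spanning piece forms a group, and the other pieces are
grouped by gaps. Hang below the node a balanced tree whose leaves are
the groups in vertical order. Then split the group of each gap by a
vertical line: take its pieces of lowest price, and use the median of
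their endpoints interior to the slab. Each nonempty side becomes a
child and is treated like the root. Thus an endpoint of a piece is
determined by its own segment and by one of no higher price.

There are $O(\lambda)$ prices, so a path in the tree has $O(\lambda^2)$
vertical splits. Gaps preceded by equally many splits are disjoint, and
a member of $R\cup J$ that meets a gap ends there. Hence it meets
$O(\lambda^2)$ of the gaps that are split. In each balanced tree
directly below one of them, it has a definite place in the vertical
order. Call the convex hull of the pieces of a node its \emph{hull}.
It follows that a member of $R$ has pieces in $O(\lambda^3)$ nodes, and
a member of $J$ meets the interiors of $O(\lambda^3)$ hulls.

The hulls of siblings are weakly separated by a line, which we may take
through two endpoints of their pieces. Cut the hull of the parent along
it. We are left to subdivide sets $C\setminus H$, where $H$ is a hull
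and $C$ is the corresponding half of its parent's hull, or the box. At
most four vertices of $C$ are not vertices of $H$.

If $H$ is a segment, cut $C$ along its line. Otherwise process the sides
of $H$ in $O(\lambda)$ rounds: first any one side, and then in each round
the middle side of every run of unprocessed sides. To process a side,
cut off as a face the remaining part of $C$ beyond its line.

The sides of $H$ visible from an outside point are consecutive. So a
face is bounded only by its own line, the lines of the two processed
sides that delimit its run, and $O(1)$ sides of $C$. For the same
reason, different runs belong to different components of the remaining
part of $C\setminus H$. Hence any segment meets, outside $H$, the
closures of at most two faces per round. This proves (a) and (b).
It also shows that each line used for $C\setminus H$ bounds $O(\lambda)$
of its faces. So each member of $R$ is charged for at most $L$ faces,
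which proves (c).
\end{proof}

\begin{definition}
Let $E\subseteq T$ and $\zeta\ge0$. A \emph{$\zeta$-system} assigns to
each $e=uv\in E$ a nonempty set $\Pi(e)$ of open segments $uz$ with
$z\in S$, its \emph{proxies}, such that:
\begin{description}
\item[(P1)] each proxy crosses at most $\zeta$ edges of $E$, and at most
$\zeta^2$ pairs of edges have crossing proxies;
\item[(P2)] for each open triangle, at most $\zeta$ of the edges that
meet it have a proxy that misses it.
\end{description}
The price $a(e)$ relative to a cell $P$ is the least power of two
$a\ge1$ such that each proxy of $e$ has frequency at least
$2^{-a}/((1+\zeta)|\Pi(e)|)$ in $\Lambda_P$.
\end{definition}

Always $a(e)=O(h)$, and a system restricts to any subset of $E$. The
\emph{trivial} system $\Pi(e)=\{e\}$ is a $\zeta$-system for every
$\zeta$.

A cut will balance a family of disjoint \emph{items}, each of weight at
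most one. The items will be of one of two kinds:
\begin{itemize}
\item points of $S$ and components of sets $e\cap Q$, for $e\in T$ and a
cell $Q$ containing the edges of $E$;
\item open sides of a cell containing the edges of $E$ and their proxies.
\end{itemize}

\begin{lemma}\label{l:cut}
Take a $\zeta$-system for $E$, with prices relative to $P$. Take items
of total weight $\mu$, of which each proxy crosses weight at most $\xi$.
Put $m=\max\{1,\,B^3\zeta,\,B^{-2}\sum_{e\in E}a(e)\}$. There are two
disjoint regions relative to $P$, described by $LB$ bits, such that:
\begin{enumerate}
\item[(a)] each meets items of weight at most $0.7\mu+q+B^3\xi$;
\item[(b)] at most $LBm$ edges of $E$ are contained in neither.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\mu<q$, take $Q_0$ and $\emptyset$. So let $\mu\ge q$.

\emph{The sample.} Choose a random seed. By discarding entries at
random, let $s_{a,i}$ yield each proxy of each edge $e$ of price $a$ with
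probability exactly $2^{-a-4}/(am|\Pi(e)|)$. This is possible because
$1+\zeta\le2m$ and a segment is a proxy of at most five edges with a
given tail. Let $R$ be the resulting set of segments.

An edge is sampled $1/(a(e)m)$ times in expectation. So
$\sum_{s\in R}a(s)^2$ has expectation at most $B^2$, and the expected
number of crossings in $R$ is at most $\zeta^2/m^2\le B^{-6}$.

Next we argue as in \cite{CS89}. The expected number of polygons
determined by $O(1)$ sampled segments, in the sense of
Lemma~\ref{l:faces}(b), is $B^{O(1)}$. Condition on the entries that
determine one of them, and suppose that it meets all proxies of
$\lambda^3am$ edges of price $a$. By Fact~\ref{f:tail}, it misses $R$
with probability at most $2^{-\lambda^2}$. Together with (P2), this lets
us fix a non-crossing $R$ with $\sum_R a(s)^2\le4B^2$ such that each
such polygon missing $R$ meets at most $Lam$ edges of price $a$, for
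every $a$.

Set aside the edges and items crossed by $R$. There are at most $m$ such
edges, and the items have weight at most $B^3\xi$.

\emph{The tiles.} To handle degeneracies, give each remaining edge and
item a closed \emph{copy}. Shorten it slightly, and translate it by a
much smaller generic vector, which for a side of a cell points out of
the cell. The copies are disjoint and avoid $R$. For open polygons with
admissible sides, we may assume two things. If an original meets the
polygon, so does its copy. If a copy meets it, the original meets its
closure.

Apply Lemma~\ref{l:faces} to $R$ and the copies. Choose at most $q$
remaining items by Fact~\ref{f:net}. Replace each face they meet by its
vertical decomposition with respect to them. This creates at most $Lq$
trapezoids with admissible sides, to which we give price $h$. Call these
trapezoids and the unchanged faces \emph{tiles}.

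Let $n(\sigma)$ count the remaining edges that meet a tile $\sigma$.
Each of them meets at most $L$ faces. Treating the $O(\lambda)$ prices
separately gives
\[
\sum_\sigma \bigl(n(\sigma)/m\bigr)^2
\le \frac Lm\sum_{e\in E}a(e)+Lqh^2\le LB^2 .
\]
Let $\mu\phi(\sigma)$ be the weight of the remaining items that are not
contained in $\partial\sigma$ and whose copies meet $\sigma$. Such an
item meets $\sigma$ or contains one of its corners, so
$\phi(\sigma)\le L/q$. Also $\sum\phi(\sigma)\le L$, and hence
$\sum\phi(\sigma)^2\le L/q$.

\emph{The separator.} Join two tiles if they share a boundary segment.
This graph is planar. Give $\sigma$ the cost
\[
\mathrm{price}(\sigma)+n(\sigma)/m+B\sqrt q\,\phi(\sigma).
\]
Put the weight of each remaining item on one tile met by its copy, if
there is one. Fact~\ref{f:sep} gives a separator of cost at most $LB$.
Remove its closed tiles from $Q_0$. Each component left contains tiles
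of only one class, and the two classes give the two regions. By Euler's
formula there are at most $LB$ components, so $LB$ bits suffice.

If a remaining item meets a region, then its copy lies in that region
or is counted by $\phi$ at a separator tile. The second case accounts
for weight at most $L\mu/\sqrt q\le\mu/30$. This proves (a).
A remaining edge contained in neither region meets a separator tile,
contains one of its corners, or lies on one of its sides. There are at
most $n(\sigma)+O(1)$ such edges per tile, which proves (b).
\end{proof}

\subsection{The recursive partition}

Assume $n>2D^2$, since otherwise $tr(Q_0)=Z(Q_0)$. We build a tree of
\emph{main cells}, with $Q_0$ at level $0$.

The \emph{fragments} of a main cell $Q$ are the components of the sets
$e\cap Q$, $e\in T$. An edge contained in $Q$ is \emph{alive} and has
weight $1$. Any other fragment has $1/K$ times the weight of the
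parent's fragment containing it, where $K=1.41^{\lambda^2}$. Let $W(Q)$
be $|S\cap\overline Q|$ plus the weight of all fragments. Call $Q$
\emph{final} if $W(Q)<2^{\lambda^5}$.

Let $Q$ be a non-final cell of level $l$. Its \emph{reference} $P$ is
its ancestor (possibly $Q$) of level $\rho(l)$, where $\rho(l)$ is $l+1$
with its lowest nonzero binary digit cleared. Put
$\zeta=2^{-\lambda^3}W(Q)$. Consider the $\zeta$-systems for the alive
edges in which each proxy lies in $Q$ and crosses fragments of weight at
most $\zeta$. Choose one of \emph{minimum total price} relative to $P$.

Starting from $Q$, apply Lemma~\ref{l:cut} in rounds. In a round, each
current cell $X=Q\cap U_1\cap\dots\cap U_k$ is replaced by its
intersections with two new regions. We use the edges contained in $X$
and the items that meet every $U_i$. In the first $6\lambda$ rounds, the
items are the sides of $Q$, with unit weights. In the next $\lambda^2$
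rounds, they are the fragments of $Q$ and the points of $S\cap Q$, the
latter with unit weights. The components of the resulting cells are the
children of $Q$.

In a final cell, use the trivial system with $\zeta=0$, the reference
$Q_0$, and the points of $S$ as items. Cut until each cell contains at
most $D^2$ points, and call these cells \emph{leaves}.

Let $\mathcal A$ be the sum of the total prices of the systems chosen
in all non-final cells.

\begin{lemma}\label{l:tree}
\begin{enumerate}
\item[(a)] A main cell has at most $2^{3\lambda}$ sides.
\item[(b)] A child $Q'$ of $Q$ has $W(Q')\le3\cdot0.7^{\lambda^2}W(Q)$.
There are at most $h$ levels, and on each of them $\sum W(Q)\le8n$.
\item[(c)] There are at most $Ln/D^2$ leaves. They are disjoint small DP
cells, and the product of their values $Z$ is at most $tr(Q_0)$.
\item[(d)] All but $L(\mathcal A+hn)/B$ edges of $T$ lie in leaves.
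\end{enumerate}
\end{lemma}

\begin{proof}
Assume (a) for $Q$. Proxies cross no side of $Q$, so after $6\lambda$
rounds each current cell has only $O(q)$ sides left as items. A child is
a component of $\bigcap U_i$ minus the closures of these sides. Thus it
has a name of form (N2), consisting of the name of $P$ and $LB$ further
bits. Its sides lie on $LB$ lines, and $(LB)^2\le2^{3\lambda}$. This
proves (a).

Write $W=W(Q)$. After the last round, the items of a current cell weigh
at most
$0.7^{\lambda^2}W+4(q+B^3\zeta)\le2\cdot0.7^{\lambda^2}W$.
A fragment has $2^{O(\lambda)}\le K$ components in a child, and the
boundary of a child contains $2^{O(\lambda)}$ points of $S$. This bounds
$W(Q')$ and the number of levels.

There are $2^{\lambda^2+O(\lambda)}$ children. So their fragments that
are not alive weigh at most
$2^{O(\lambda)}(1.4/1.41)^{\lambda^2}W\le W/4$ in total. Their boundary
points also number at most $W/4$. Alive edges and interior points
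contribute at most $4n$ to a whole level, and (b) follows by induction.

The name of a main cell refers to a level with one nonzero binary digit
fewer. So the chain of references has length $O(\log h)$, and the name
has at most $LB$ bits. A final cell needs $O(\lambda^5)$ rounds. By
(N1), all cells in the construction have names of at most $LB\le D$
bits. The boundary of a leaf contains $O(D)$ points, so leaves are
small.

Each round in the final cells makes at most $n/D^2$ cuts in total, and
at most $8nh2^{-\lambda^5}$ main cells are non-final. This bounds the
number of leaves. The product bound in (c) follows by induction from
Algorithm 1 and (\ref{e:super}).

The cuts in a non-final cell lose at most
$L\sum_e a(e)/B+2^{O(\lambda^2)}\zeta$ edges. By (b), the second terms
sum to at most $n/B$. Within a final cell, a cell with $\mu>D^2$ points
contains $O(\mu)$ edges, and its cut loses at most $Lh\mu/B$ of them.
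This proves (d).
\end{proof}

\subsection{The total price}

The tree is now fixed. Each system was chosen with minimum price, so we
may bound its price by that of a competitor built from later cells.

Let a cell $G$ contain $e=uv$, and let a line $\ell$ cross $e$ at $w$.
Consider the points $w'\in\ell$ with $(u,w']\subseteq G$. The component
of this set that contains $w$ is the \emph{window}. Let $A_G(e,\ell)$ be
the set of $z\in S$ such that $uz$ lies in $G$ and meets the window.
We use two variants:
\begin{itemize}
\item $A_G(e,\bot)$ is the set of all $z\in S$ with $uz\subseteq G$;
\item $A_G(e)$ is $A_G(e,\ell)$ for a vertical $\ell$ sufficiently close
to $v$.
\end{itemize}
All these sets contain $v$ and grow with $G$. If $p\in A_G(e)$, then
$up$ covers the $x$-range of $e$, and the vertical segments between $e$
and $up$ lie in $G$.

Let $P$ be a main cell containing $e$. The \emph{view of $(e,\ell)$} in
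$P$ consists of $u$, the sectors that meet the window, and the $j$ with
$|A_P(e,\ell)|\le j<2|A_P(e,\ell)|$. Within one sector, the points $w'$
with $(u,w']\subseteq P$ form a convex set. Hence $A_P(e,\ell)$ consists
exactly of the points of $V$ strictly beyond $\ell$, as seen from $u$.
For vertical $\ell$, these are the leftmost or rightmost points of $V$.
So for $A=A_P(e)$, and also for $A=A_P(e,\bot)$,
\begin{equation}\label{e:exp1}
\Pr[\text{Experiment 1 outputs }(u,z)]\ge
\frac{2^{-O(\lambda)}}{W(P)\,|A|}\qquad(z\in A).
\end{equation}

For each non-final cell, apply Fact~\ref{f:willard} to the heads of its
alive edges, with $\eta=2^{-\lambda^3}/6$. Let $\mathcal L(Q)$ consist of
the lines obtained for $Q$ and its ancestors, so
$|\mathcal L(Q)|=2^{O(\lambda^3)}$. For an edge $e$, let $Q_i$ be the
main cell of level $i$ containing it, if any. Let $\ell_i$ be a line of
$\mathcal L(Q_i)$ that crosses $e$ nearest to its head. Put
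$\ell_i=\bot$ if there is none or $i<0$. With $d=100\lambda^2$, define
\[
g_e(i)=\log\bigl(W(Q_i)\cdot|A_{Q_i}(e)|\cdot
|A_{Q_i}(e,\ell_{i-d})|\bigr).
\]
This potential lies between $0$ and $O(h)$.

Fix a non-final $Q$ of level $l$ with reference $P$. Put $W=W(Q)$ and
$b=2^{-\lambda^4}W$. Call the descendants of $Q$ of level $l+d$
\emph{fine cells}. The fragments of $Q$ that meet a fine cell $G$ have
weight at most
\begin{equation}\label{e:light}
K^dW(G)\le(3\cdot0.987^{\lambda^2})^dW\le b .
\end{equation}
An edge contained in a fine cell $G$ is \emph{regular} if $G$ contains
no vertex of the arrangement of $\mathcal L(Q)$ and the tail of the edge
is on none of its lines. For a regular edge, the window on $\ell_l$ in
$G$ lies weakly beyond every line of $\mathcal L(Q)$ that crosses the
edge. Therefore
\begin{equation}\label{e:nest}
A_G(e,\ell_l)\subseteq A_G(e,\ell_i)\qquad(i\le l).
\end{equation}
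So none of the three factors in $g_e$ is larger at level $l+d$ than at
level $\rho(l)$. Put $\Gamma_e=g_e(\rho(l))-g_e(l+d)+\lambda^4$.

\begin{lemma}\label{l:guess}
For all but $2^{O(\lambda^3)}b$ regular edges $e=uv$, each pair $(u,z)$
with $z\in A_G(e,\ell_l)$ has frequency at least
$2^{-O(\Gamma_e)}/(W|A_G(e,\ell_l)|)$ in $\Lambda_P$. Here $G$ is the
fine cell of $e$.
\end{lemma}

\begin{proof}
Write $\ell=\ell_l$ and $\ell'=\ell_{\rho(l)-d}$. If $\ell'=\bot$, use
(\ref{e:exp1}). Group the other edges by $\ell$ and $\ell'$, by the sides
of these lines containing $u$, by the sign of $x(v)-x(u)$, and by
$k=\lceil\log(|A_P(e)|/|A_G(e)|)\rceil$. There are $2^{O(\lambda^3)}$
groups, so we may make $O(b)$ exceptions in each.

Order one group along $\ell$. Divide it, up to a remainder, into
\emph{runs} of three consecutive blocks of $\lceil2b\rceil$ edges. Let
$I_i$ be the segment of $\ell$ spanned by the crossings of the $i$th run.

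\emph{Step 1: the line $y$ of Experiment 2 crosses any given $I_i$ with
probability at least $p_0=2^{-k-O(\lambda)}b/W(P)$.}

Suppose first that for every $e=uv$ in the middle block and every
$p\in A_G(e)$, the line $up$ or the vertical line through $p$ crosses
$I_i$. This always holds when $\ell$ is vertical. The block has
$\Omega(b)$ distinct tails, so (\ref{e:exp1}) gives the claim.

Otherwise take $e$ and $p$ for which this fails. By symmetry, let the
edges point to the right and start above $\ell$, and order the blocks
from left to right. Then $p$ is to the right of $I_i$. If the line $up$
passed below $I_i$, all crossings of the first block would lie vertically
between $e$ and $up$. They would then lie in $G$, contrary to
(\ref{e:light}). So it passes above $I_i$.

Let $f$ be an edge of the third block with its tail to the left of
$I_i$. At the abscissa of $e\cap\ell$, the edge $f$ is above $e$. Either
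it lies between $e$ and $up$ there, or it crosses $up$ before it reaches
$\ell$. In both cases $f$ meets $G$. By (\ref{e:light}), at least $b$
edges of the third block therefore have their tails vertically above
$I_i$. By (\ref{e:exp1}), the vertical lines through these tails give
the claim.

\emph{Step 2: separating windows from a point.}
Fix a point $o$. Say that $y$ \emph{serves} $e$ if an open side of $y$
contains the window of $e$ on $\ell$ in its fine cell, and does not
contain $o$. We claim that all but $O(b)$ edges of the group are served
with probability at least $p_0/2$.

A line crossing $\ell$ separates one of the two half-lines from $o$ in
this sense. So each $I_i$ has a side on which all windows are served
with probability at least $p_0/2$. By (\ref{e:light}), windows of the
$i$th run lie strictly between $I_{i-2}$ and $I_{i+2}$. Hence the runs
$i$ and $i'\ge i+4$ cannot both contain exceptions, because $I_{i+2}$
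lies between their windows. This proves the claim.

\emph{Step 3: guessing a half-plane.}
Let $V_e,Y_e,j_e$ belong to the view of $(e,\ell')$ in $P$. No point of
$Y_e$ is strictly beyond $\ell'$. Moreover, an open half-plane that
misses $Y_e$ contains at most $3j_e$ points of $V_e$. Otherwise a
centerpoint of those points would belong to $Y_e$.

Let $\mathcal F$ consist of the $\lceil b\rceil$ edges $f$ of the group
whose sets $Y_f$ come nearest to $\ell'$, and let $o_f\in Y_f$ be a
nearest point. By Step 2 and averaging, all but $O(b)$ edges
$e\notin\mathcal F$ are served with probability at least $p_0/2$ for at
least half of the points $o_f$. Take such $e$ and $f$ and a serving line
$y$. Let $H$ be the open side of $y$ containing the window. The point
$o_f$ is still nearest to $\ell'$ in $Y^*=\mathrm{conv}(Y_e\cup Y_f)$.

If $H$ misses $Y^*$, put $\tau=H$. This includes the case that $y$ is
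parallel to $\ell'$. Otherwise choose affine coordinates in which
$\ell'$ is horizontal with $Y^*$ above it, and $y$ is vertical with $H$
on its left. Since $o_f\notin H$, the lower boundary of $Y^*$ is
non-increasing in $H$. Take its side immediately to the left of $y$, and
let $\tau$ be the open half-plane below the line of that side.

In both cases Experiment 2 chooses $\tau$ with constant probability.
Also, $\tau$ misses $Y^*$ and contains all points of $H$ strictly beyond
$\ell'$. For $z\in A_G(e,\ell)$, the segment $uz$ starts outside $\tau$
and is inside $\tau$ just after the window, so $z\in\tau$. By
(\ref{e:nest}), $z\in V_e$. Hence $(u,z)$ is output with probability at
least
\[
\frac{2^{-O(\lambda)}}{W(P)}\cdot\frac b{W(P)}\cdot p_0\cdot
\frac1{3j_e}\ \ge\ \frac{2^{-O(\Gamma_e)}}{W\,|A_G(e,\ell)|}.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:price}
$\mathcal A\le Lhn$.
\end{lemma}

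\begin{proof}
We build a competing system for $Q$. Call an edge in a fine cell
\emph{exceptional} in three cases: it is not regular; it is an exception
in Lemma~\ref{l:guess}; or its head $v$ is on a line of $\mathcal L(Q)$
and $A_G(e)\ne\{v\}$.

In the last case, some segment $up$ with $p\in A_G(e)$ passes, say,
above $v$. Then all alive edges that reach $v$ above $e$, from the same
horizontal direction, meet $G$. So each such $v$ has $O(b)$ exceptional
edges. A line contains at most two points of $S$. By (\ref{e:light}),
there are $2^{O(\lambda^3)}b\le\zeta$ exceptional edges in all.

Put $\Pi(e)=\{e\}$ if $e$ lies in no fine cell, is exceptional, or has
its head on a line of $\mathcal L(Q)$. Otherwise put
$\Pi(e)=\{uz:z\in A_G(e,\ell_l)\}$. A proxy of the second kind lies in
$G$. By (\ref{e:light}), it crosses fragments of weight at most $b$, and
it crosses proxies only of the at most $b$ edges that meet $G$. Since
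$Wb\le\zeta^2$, (P1) holds.

For (P2), let an open triangle $\Delta$ meet an edge $e$ of the second
kind, and let $uz\in\Pi(e)$. Let $\Phi$ be the open face of the
arrangement of $\mathcal L(Q)$ that contains $v$. Excluding at most
$\zeta/2+3b\le\zeta$ edges, we may assume that no side line of $\Delta$
meets $\Phi$, and that $G$ contains no corner of $\Delta$. We show that
$\Delta$ meets $uz$.

If $\ell_l=\bot$, then $e$ and $u$ lie in $\Phi$, so
$u\in\Phi\subseteq\Delta$. Otherwise let $e$ and $uz$ cross $\ell_l$ at
$w$ and $w'$. The window lies on a side of $\Phi$, so $uz$ enters $\Phi$.
We are done if $\Phi\subseteq\Delta$. If not, $\Delta$ misses
$\overline\Phi$, so it meets $uw$ and misses $ww'$. If it also missed
$uw'$, it would have a corner other than $u$ in the closed triangle
$uww'$, and hence in $G$. This proves (P2).

A non-exceptional edge in a fine cell has price $O(\Gamma_e)$. This
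follows from Lemma~\ref{l:guess}, or from (\ref{e:exp1}) if its head is
on a line. All other prices are $O(h)$. An edge is alive but in no fine
cell at no more than $d$ levels. By Lemma~\ref{l:tree}(b), there are at
most $8nh2^{-\lambda^3}\le n$ pairs of a cell and an edge exceptional
for it. So these other prices sum to at most $Lhn$.

It remains to sum the numbers $\Gamma_e$. By (\ref{e:nest}), we can have
$g_e(i+1)>g_e(i)$ only if $e$ is exceptional for $Q_{i+1-d}$. So all
increases of all $g_e$ sum to $O(hn)$, and therefore so do all
decreases. A given $i$ satisfies $\rho(l)\le i<l+d$ for at most $d$
values $l<i$. It does so for at most one $l\ge i$ per position of the
lowest nonzero digit of $l+1$. Each decrease is thus counted at most $L$
times. The terms $\lambda^4$ add at most $Lhn$.
\end{proof}

\subsection{Under-counting}

\begin{theorem}\label{t:under}
The output of Algorithm 1 is at least $2^{-\epsilon n}|F(S)|$.
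\end{theorem}

\begin{proof}
This is clear if $Q_0$ is small. Otherwise put
$\delta=\epsilon/\lambda^2$. By Lemmas~\ref{l:tree} and~\ref{l:price} and
the choice of $c_2$, each $T\in F(S)$ has all but $\delta n$ of its edges
in its leaves. There are at most $2^{(D+1)Ln/D^2}\le2^{\delta n}$
possible families of leaves. So one family belongs to at least
$2^{-\delta n}|F(S)|$ triangulations.

For each of them, let $T^*$ be the set of its edges that lie in leaves.
By Fact~\ref{f:count}, a given $T^*$ comes from at most
$\sum_{k\le2\delta n}\binom nk240^k=2^{O(\lambda\delta n)}$
triangulations. Distinct sets $T^*$ give distinct terms of the product
in Lemma~\ref{l:tree}(c), each at least $\alpha^{\kappa-\delta n}$.
Hence the output is at least
$2^{-O(\lambda\delta n)}|F(S)|\ge2^{-\epsilon n}|F(S)|$.
\end{proof}

\subsection{Over-counting}

\begin{theorem}\label{t:over}
The output of Algorithm 1 is at most $2^{\epsilon n}|F(S)|$.
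\end{theorem}

\begin{proof}
By (\ref{e:super}) and induction, $tr(X)\le Z(X)$. Every set of disjoint
edges extends to a triangulation, so $Z(Q_0)\le(1+\alpha)^\kappa|F(S)|$.
Finally, $(1+1/\alpha)^{3n}\le2^{\epsilon n}$.
\end{proof}

\section{Main result}

Lemma~\ref{l:time} and Theorems~\ref{t:under} and~\ref{t:over} give the
following.

\begin{theorem}\label{t:main}
Given $n$ points with integer coordinates in the plane and
$0<\epsilon\le1/2$, one can deterministically approximate the number of
their triangulations within a factor $2^{\epsilon n}$ in
$n^{\epsilon^{-1}(\log\log n+\log(1/\epsilon))^{O(1)}}$ time.
\end{theorem}

\begin{corollary}
The base can be approximated within $1+\epsilon$ in the same time. For
fixed $0<\gamma<1$, the number of triangulations can be approximated
within $2^{n^\gamma}$ in $2^{n^{1-\gamma}\log^{O(1)}n}$ time.
\end{corollary}

\begin{proof}
For the first claim, take $n$th roots and use $2^\epsilon<1+\epsilon$.
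For the second, put $\epsilon=n^{\gamma-1}$.
\end{proof}

\section{Lower bound}

The notation of this section is independent of Sections 3--5.
A \emph{fork} consists of one to three segments, its \emph{prongs}, that
rise from a common \emph{root}. Their upper endpoints are \emph{tips}.
A set of non-crossing prongs \emph{serves} each fork of which it
contains a prong.

\begin{lemma}\label{l:forks}
From a formula with $m$ clauses as in Fact~\ref{f:pcp}, one can build in
polynomial time $\Theta(m^2)$ forks in a square of side $O(m)$, with the
following properties.
\begin{enumerate}
\item[(a)] If the formula is satisfiable, all forks can be served.
Otherwise $\Omega(m)$ forks are always left unserved.
\item[(b)] Prongs have length $O(1)$, and each unit disc contains $O(1)$
endpoints. The endpoints are in general position and have distinct
heights.
\item[(c)] Every segment of length $10$ in the square, at distance at
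least $10$ from its boundary, crosses a fork with a single prong.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in a grid of unit squares and regard $(1,1)$ as the upward
direction. At the end we apply $(x,y)\mapsto(x-y,x+y)$.

Centre a segment of length $1.8$ at each inner grid point $(i,j)$,
parallel to the $x$-axis if $i+j$ is even and to the $y$-axis otherwise.
These disjoint \emph{obstacles} are single-prong forks. Consider a
segment of length $5$, by symmetry with absolute slope at most $1$. If it
avoids the obstacles parallel to the $y$-axis, then at each integer
abscissa it passes within $0.1$ of an even grid point. So its absolute
slope is at least $0.8$, and it crosses the obstacle at such a point.
This gives (c), with room for a small perturbation. Every side of a unit
square retains an opening.

Give each variable a column of squares, and each of its occurrences a
row leading to the clause. Propagate values by equality clauses, and
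replace crossings by Lichtenstein's crossover formula \cite{L82}. Using
cycles of implications, let every variable of the new formula occur at
most three times. Its incidence graph is drawn without crossings,
through the openings, with one of finitely many polygonal patterns in
each square.

Replace a variable by a tiny fork with one prong per truth value, and a
clause by a tiny fork with one prong per literal. Redraw each incidence
as a path that starts by descending across the prong of the literal. It
ends by ascending across the prong of the value that falsifies the
literal. Degrees are at most three, so these paths can be kept disjoint.

Insert tiny kinks so that the segments of each path alternately descend
and ascend. At each local maximum, prolong both segments slightly so
that they cross. The path becomes a sequence of two-prong forks. They
can all be served exactly when the two prongs crossed by its ends are
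not both used.

So a satisfying assignment lets us serve all forks. Conversely, an
unserved fork affects $O(1)$ squares, and hence $O(1)$ original variables
and clauses. This proves (a). A small perturbation gives (b).
\end{proof}

\paragraph{Sites.}
Just below each tip $t$, place two tiny horizontal \emph{shutters} at
different heights, one on each side of the prong. Roots, tips and
shutter ends are the \emph{sites} $p_1,\dots,p_N$, where
$N=\Theta(m^2)$. Make the shutters so close to $t$, and the slit between
them so narrow, that every segment from $t$ to a lower site crosses one
of them, unless that site is the root of $t$ or an end of these shutters.
Keep the sites in general position, with equal heights only at the ends
of one shutter.

Each site has a mass $\mu_i$ and \emph{faces} an open half-plane $H_i$
with $p_i$ on its boundary.
\begin{itemize}
\item A root has mass $1$ and faces up.
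\item A tip has mass $1$ and faces down.
\item A shutter end has mass $4$ and faces up, with a slight tilt that
adds only the other end of its shutter to the sites it faces.
\end{itemize}
Two sites are \emph{partners} if they face each other. Thus partners are
the two ends of a shutter, or a tip and a lower site that is not a tip.

\paragraph{Points.}
Let $M$ be even and $n_i=\mu_iM$. Replace $p_i$ by the \emph{chain}
\[
C_i=\{p_i+\eta k d_i-\eta^2k^2\nu_i : k=0,\dots,n_i\},
\]
where $d_i$ is parallel to $\partial H_i$ and $\nu_i$ is a normal
pointing into $H_i$. Take $\eta>0$ so small that triples from three
chains are oriented like their sites, and each line through two points
of $C_i$ separates the other chains as $\partial H_i$ separates their
sites. Polynomially many bits suffice, and we scale to integers. Let $S$
be the union of the chains, so $n=\Theta(m^2M)$.

No edge crosses the segment between consecutive points of a chain, so
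these segments belong to every triangulation. Given a triangulation,
join two sites if some edge joins their chains. The resulting
\emph{skeleton} is a plane graph. The edges within $C_i$ triangulate the
region between the chain and a \emph{back path}; let $c_i$ be the number
of edges of this path. Let $a_{ij}$ count the triangles with two vertices
in $C_i$ and one in $C_j$. Their bases lie on the chain if $p_j\in H_i$,
and on the back path otherwise. Hence
\[
r_i:=\sum_{j:\,p_j\in H_i}a_{ij}\le n_i,\qquad
\sum_{j:\,p_j\notin H_i}a_{ij}\le c_i .
\]
With $0/0=0$, define the \emph{penalty} of the triangulation as
\[
\Psi=\sum_i(n_i-r_i)+\sum_i\frac{c_i^2}{4n_i}
+\sum_{i<j}\frac{(a_{ij}-a_{ji})^2}{2(a_{ij}+a_{ji})}.
\]

\begin{lemma}\label{l:entropy}
At most $8^n2^{-\psi}n^{O(N)}$ triangulations have $\Psi\ge\psi$. If the
formula is satisfiable, then $|F(S)|\ge8^nn^{-O(N)}$.
\end{lemma}

\begin{proof}
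The skeleton is planar, so the numbers $a_{ij}$ and $c_i$ have
$n^{O(N)}$ possible values. Fix them. The edges within $C_i$ correspond
to a forest of $c_i$ binary trees with $n_i$ leaves. The number of such
forests is $\frac{c_i}{2n_i-c_i}\binom{2n_i-c_i}{n_i}$.

The triangles between two chains form strips. A strip ends at a hull
edge or at a triangle with vertices in three chains. There are $O(N)$ of
these, since they correspond to hull edges and interior-disjoint
triangles on the sites. So the ends of all strips can be chosen in
$n^{O(N)}$ ways. A strip is then determined by saying, for each
successive triangle, which chain contains its base. The count is
therefore at most
\[
n^{O(N)}\prod_i\binom{2n_i-c_i}{n_i}
\prod_{i<j}\binom{a_{ij}+a_{ji}}{a_{ij}} .
\]
The first claim follows from
$\binom{a+b}a\le2^{a+b-(a-b)^2/(2(a+b))}$ and $\sum_ja_{ij}\le r_i+c_i$.

For a satisfiable formula, select one prong per fork without crossings.
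Give selected prongs weight $1$ and shutters weight $4$. Join each unused
tip to both ends of its higher shutter with weight $1/2$, and lower the
weight of that shutter to $7/2$. This is a plane graph of partners, and
the weights at $p_i$ sum to $\mu_i$.

Divide each chain, in angular order, into subchains with $wM$ edges, one
for each incident segment of weight $w$. The region between two
corresponding subchains has $\binom{2wM}{wM}$ triangulations. The convex
hull of $C_i$ has $4^{n_i}n^{-O(1)}$. These regions have disjoint
interiors, and every combination extends to a triangulation of $S$.
\end{proof}

\begin{lemma}\label{l:penalty}
If the formula is unsatisfiable, every triangulation has
$\Psi=\Omega(mM)$.
\end{lemma}

\begin{proof}
The prongs in the skeleton leave $s=\Omega(m)$ forks unserved. Put
$w_{ij}=\min\{a_{ij},a_{ji}\}/M$ for partners, and $w_{ij}=0$ otherwise.
Then $\sum_jw_{ij}\le\mu_i$. Call $p_i$ \emph{deficient} if this sum is
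less than $\mu_i-1/2$, and let $d$ be the number of deficient sites.

Call a tip \emph{loose} if one of its shutters is missing from the
skeleton, and let $k$ tips be loose. A tip that is not loose shares
weight only with its own root and shutter ends. So an end of a missing
shutter is deficient or shares weight at least $5/2$ with other loose
tips. Thus $k\le d+2k/5$. The root of an unserved fork is deficient or
shares weight at least $1/2$ with loose tips. Thus $s\le d+2k\le5d$.

Consider a skeleton edge longer than $10$. By Lemma~\ref{l:forks}(c),
each of its ends is within distance $O(1)$ of an unserved fork or of the
boundary of the square. There are $O(s+m)=O(s)$ such sites, and by
planarity $O(s)$ such edges. Each site has $O(1)$ shorter edges. So for a
large constant $C$, at most $s/10$ sites have degree above $C$. At least
$s/10$ deficient sites therefore have degree at most $C$.

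For such a site, summing over its neighbours gives
\[
\frac M2<n_i-M\sum_jw_{ij}\le(n_i-r_i)+\sum_j|a_{ij}-a_{ji}|
+\sum_{j:\,p_i\notin H_j}a_{ji}.
\]
One of these $O(1)$ terms is $\Omega(M)$. Since
$c_j^2\ge\sum_{i:\,p_i\notin H_j}a_{ji}^2$, that term contributes
$\Omega(M)$ to $\Psi$. Each term is used by at most two sites.
\end{proof}

\begin{theorem}\label{t:hard}
For every fixed $\gamma<1$, it is NP-hard to approximate the number of
triangulations of a planar $n$ point set within $2^{n^\gamma}$. Under
ETH, for $2/3<\gamma<1$ and $\delta>0$, this cannot be done in
$2^{O(n^{1-\gamma-\delta})}$ time.
\end{theorem}

\begin{proof}
We may assume $\gamma>2/3$. Choose $M$ so that
$n^{1-\gamma}=\Theta(m\log m)$. Then $mM=\Omega(n^\gamma\log m)$, while
$N\log n=o(n^\gamma)$. By Lemmas~\ref{l:entropy} and~\ref{l:penalty},
$\log|F(S)|$ is at least $3n-o(n^\gamma)$ for a satisfiable formula, and
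at most $3n-\Omega(n^\gamma\log m)$ otherwise. An approximation within
$2^{n^\gamma}$ tells these cases apart. By Fact~\ref{f:pcp}, the stated
running time would solve 3SAT instances of size $k$ in $2^{o(k)}$ time,
which contradicts ETH \cite{IPZ01}.
\end{proof}

\begin{corollary}
Unless P${}={}$NP, the number of triangulations cannot be computed in
polynomial time, and its base has no fully polynomial approximation
scheme. Under ETH, the factor $\epsilon^{-1}$ in Theorem~\ref{t:main}
cannot be replaced by $\epsilon^{-c}$ for any $c<1$.
\end{corollary}

\begin{proof}
Take $\epsilon=n^{-1/4}$ and $\gamma=3/4$.
\end{proof}

\section{Extensions}

Sections 5.1--5.3 use only that $T$ is a plane graph. Hence, with
$\alpha=1$, Algorithm 1 approximates the number of all crossing-free
graphs on $S$ within $2^{\epsilon n}$, in the time of
Theorem~\ref{t:main}.

Two questions remain. The first is whether the powers of $\log\log n$
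can be removed, which would give a polynomial-time approximation scheme
for the base. The second concerns factors $2^{n^\gamma}$ with
$\gamma<2/3$, including exact counting. There our lower bound is only
$2^{n^{1/3-o(1)}}$, while Theorem~\ref{t:main} and \cite{MM16} give
$2^{n^{\min\{1-\gamma,1/2\}+o(1)}}$.

\end{document}
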